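\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lab}[prop]{}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sxdeg}{sxdeg}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\var}{var}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Convex hulls of curves and the rule of signs]
{Convex hulls of curves and Descartes' rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Scheiderer, the closed convex hull of a
one-dimensional semialgebraic set in $\R^n$ is the projection of a set
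defined by finitely many linear matrix inequalities of size at most
$1+\lfloor\frac n2\rfloor$. We give a short and elementary proof. It
rests on two facts: a surjective linear map stays surjective under
small perturbations, and dividing out a positive root removes a sign
change. Schur polynomials, tensor evaluation and real closed extension
fields are not needed.
\end{abstract}

\maketitle


\section*{Introduction}

A linear matrix inequality (LMI) of size $d$ requires a symmetric
$d\times d$ matrix, whose entries are affine-linear functions of the
unknowns, to be positive semidefinite. These inequalities are the
constraints of semidefinite programming, where many small LMIs are
usually cheaper to handle than a single large one. This led Averkov
\cite{av} to define the \emph{semidefinite extension degree}
$\sxdeg(K)$ of a convex set $K$. It is the least $d$ for which $K$ can
be described, with the help of auxiliary variables, by finitely many
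LMIs of size at most~$d$.

Let $K$ be the closed convex hull of a one-dimensional semialgebraic
set in $\R^n$. Scheiderer showed in \cite{sch:curv} that $\sxdeg(K)$
is finite. In \cite{sch:sxdeg} he conjectured the bound
$$\sxdeg(K)\>\le\>1+\Bigl\lfloor\frac n2\Bigr\rfloor$$
and proved it for $n=2$. Averkov and Scheiderer \cite{avsch} obtained
it for monomial curves, and Scheiderer \cite{sch:n} proved it in
general. Equality holds for the rational normal curves of even degree
\cite[Cor.~2.3]{av}. For sets of dimension two or more, the invariant
can be infinite \cite{sch:hn}.

The purpose of this paper is to give a simpler proof of the general
bound. The only earlier proof that we know of is the one in
\cite{sch:n}. There an extremal non-negative function on a short arc
is written as a determinant. This determinant is expanded in a tensor
power of the coordinate ring of the curve, with a Schur polynomial as
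its leading term, and the expansion is then followed through the
coalescence of zeros. Finally the bound is deduced from a criterion in
\cite{sch:sxdeg} that involves sums of squares in $R\otimes_\R R$, for
all real closed fields $R\supseteq\R$.

We replace all this by two arguments from finite-dimensional real
linear algebra. The first concerns spaces of functions whose vanishing
orders at the initial point of the arc are consecutive integers. For
these, the required identity is obvious when all zeros sit at the
initial point, and it survives a small motion of the zeros because
surjectivity of a linear map is an open condition. The second argument
reduces arbitrary vanishing orders to consecutive ones by counting
sign changes. Together they give a weighted sum of squares
representation on short arcs (Theorem~\ref{localthm}), from which LMIs
of Hankel type can be read off (Remark~\ref{hankel}).

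Several ingredients come from earlier work. We follow \cite{sch:n} in
passing to the dual cone and to short arcs on a non-singular curve,
and we follow \cite{avsch,sch:n} in counting the zeros of extremal
functions. The idea of using several local parameters at once, and of
averaging over them, is taken from \cite[Sect.~6]{sch:n}. Our use of
small simplices of positive functions is an elementary counterpart of
\cite[Prop.~3.5]{sch:sxdeg}. The shape of Theorem~\ref{localthm} is
modelled on the sparse positivstellensatz of \cite{avsch}, in whose
proof Descartes' rule bounds the number of zeros while Schur
polynomials control the cofactor. Lemma~\ref{segner} is the classical
induction step for Descartes' rule, usually attributed to Segner. The
passage to consecutive indices is analogous to Fekete's criterion in
the theory of total positivity \cite{ka}.

Section~\ref{secmain} contains the theorem and its dual form, and
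Section~\ref{secred} reduces both to a local statement.
Section~\ref{secprep} supplies two easy lemmas. The perturbation
argument is given in Section~\ref{seczeros}, and the count of sign
changes in Section~\ref{secproof}.


\section{Main result}\label{secmain}

\begin{dfn}\label{dfnsxdeg}
(See \cite{av})
For a convex set $K\subset\R^n$, let $\sxdeg(K)$ be the infimum of all
$d$ for which one can write
$$K\>=\>\bigl\{x\in\R^n\colon\exists\,y\in\R^m\ \
M_1(x,y)\succeq0,\ \dots,\ M_r(x,y)\succeq0\bigr\}.$$
Here $m$ and $r$ are arbitrary, and the $M_\nu$ are symmetric matrices
of size $\le d$ with affine-linear entries. Affine subspaces are given
the value~$0$.
\end{dfn}

\begin{lab}\label{basics}
Let $d\ge1$. A linear equation amounts to two LMIs of size one. Hence
the class of sets with $\sxdeg\le d$ contains all polyhedra, and it is
stable under finite intersections, Minkowski sums, and images and
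preimages under affine-linear maps.

We use two more general facts about a convex cone $P$ in a
finite-dimensional real vector space. First, the dual cone satisfies
$\sxdeg(P^*)\le\sxdeg(P)$. This is a form of semidefinite programming
duality \cite[Prop.~1.7]{sch:sxdeg}. Second, if $P$ is closed and
contains no line, then $P$ is the sum of its extreme rays
\cite[Thm.~18.5]{ro}.
\end{lab}

\begin{thm}[Scheiderer \cite{sch:n}]\label{mainthm}
If $K$ is the closed convex hull of a one-dimensional semialgebraic
set $S\subset\R^n$, then $\sxdeg(K)\le1+\lfloor\frac n2\rfloor$.
\end{thm}

For a vector space $V$ of functions that are defined on a set $S$,
write
$$P_{V,S}\>=\>\{f\in V\colon f\ge0\text{ on }S\}.$$
We prove the theorem in the following more general dual form, which is
equivalent to \cite[Thm.~1.5]{sch:n}.

\begin{thm}\label{dualthm}
Let $S\subset\R^N$ be semialgebraic with $\dim(S)\le1$, and let
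$V\subset\R[x_1,\dots,x_N]$ be a linear subspace with
$\dim(V)\le n+1$. Then $\sxdeg(P_{V,S})\le1+\lfloor\frac n2\rfloor$.
\end{thm}

\begin{proof}[Proof of \ref{dualthm} $\Rightarrow$ \ref{mainthm}]
Let $V$ be the space of polynomials of degree $\le1$ on $\R^n$. By the
separation theorem, $K$ is the preimage of $(P_{V,S})^*$ under the
affine-linear map that sends $x\in\R^n$ to the functional
$f\mapsto f(x)$. Now use \ref{basics}.
\end{proof}


\section{Reduction to short arcs}\label{secred}

\begin{lab}\label{admissible}
Let $A$ be an $\R$-algebra of real analytic functions of a variable
$t$, all defined on one open interval around~$0$. We call $A$
\emph{admissible} if it is finitely generated, contains $t$, and
satisfies $A=\R+tA$. By induction on $j$, the last condition gives
\begin{equation}\label{divide}
f\in A,\quad\ord_0(f)\ge j\quad\Longrightarrow\quad t^{-j}f\in A,
\end{equation}
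where $\ord_0$ is the order of vanishing at~$0$.

For an admissible algebra we always fix generators $w_1,\dots,w_s$
with
$$w_1=t,\qquad w_k=t+O(t^2)\quad(k=1,\dots,s).$$
To obtain them, start with any generators $t,y_2,\dots,y_s$ and add to
each $y_k$ a suitable element of $\R+\R t$.
\end{lab}

Let $\Sigma_n$ be the cone of sums of squares of univariate real
polynomials of degree $\le\lfloor\frac n2\rfloor$. It is the image of
the cone of positive semidefinite matrices of size
$1+\lfloor\frac n2\rfloor$ under the linear map
$(c_{ij})\mapsto\sum_{i,j\ge0}c_{ij}x^{i+j}$. Therefore
$\sxdeg(\Sigma_n)\le1+\lfloor\frac n2\rfloor$.

\begin{thm}\label{localthm}
Let $A$ be admissible, and let $V\subset A$ be a linear subspace with
$\dim(V)\le n+1$. For every sufficiently small $\eps>0$ there is a
finite set $G\subset A$ of functions, non-negative on $[0,\eps]$, such
that every $f\in P_{V,[0,\eps]}$ has a representation
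\begin{equation}\label{certificate}
f\>=\>\sum_{g\in G}\sum_{k=1}^sg\cdot\sigma_{g,k}(w_k),\qquad
\sigma_{g,k}\in\Sigma_n.
\end{equation}
\end{thm}

\begin{proof}[Proof of \ref{localthm} $\Rightarrow$ \ref{dualthm}]
The right hand sides of \eqref{certificate} form a cone $Q$ in a
finite-dimensional subspace of $A$. This cone is a finite sum of
linear images of $\Sigma_n$, and its elements are non-negative on
$[0,\eps]$. So Theorem~\ref{localthm} gives $P_{V,[0,\eps]}=V\cap Q$,
and hence
\begin{equation}\label{localbound}
\sxdeg(P_{V,[0,\eps]})\>\le\>d:=1+\Bigl\lfloor\frac n2\Bigr\rfloor
\quad\text{for all small }\eps>0.
\end{equation}

Now let $S$ and $V$ be as in Theorem~\ref{dualthm}. We have
$P_{V,S_1\cup S_2}=P_{V,S_1}\cap P_{V,S_2}$, and finite sets give
polyhedral cones. So we may cut $S$ into finitely many pieces and
discard finitely many points. Thus we can assume that $S$ consists of
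non-singular points of an irreducible curve. Let $X$ be the
non-singular projective model of this curve. We regard $S$ as a
semialgebraic subset of the compact one-dimensional analytic manifold
$X(\R)$, and we replace $V$ by its image in the function field
$\R(X)$.

Let $\eta\in X(\R)$, and let $t\in\R(X)$ be a uniformizer at $\eta$.
Delete from $X$ all zeros and poles of $t$ and all poles of elements
of $V$, real or not, except for $\eta$ itself. What remains is an
affine curve. Its coordinate ring $A$ contains $t$ and satisfies
$A=\R+tA$, and $t^cV\subset A$ for some integer $c\ge0$. Moreover $t$
is an analytic coordinate on a small open arc $\Omega\subset X(\R)$
around $\eta$. In this coordinate $A$ is an admissible algebra.

Apply \eqref{localbound} to the space $t^cV$, and then do the same
with $-t$ in place of $t$. For all small $\eps>0$ we find that both
arcs
$$J\>=\>\{x\in\Omega\colon0<\pm t(x)\le\eps\}$$
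satisfy $\sxdeg(P_{V,J})\le d$. Since $S$ has finite boundary in
$X(\R)$, we can choose $\eps$ so that each of the two arcs is
contained in $S$ or disjoint from $S$. Together with $\eta$ they form
a neighborhood of $\eta$, and finitely many such neighborhoods cover
$X(\R)$. Therefore $S$ is the union of a finite set and of finitely
many arcs $J$ with $\sxdeg(P_{V,J})\le d$. It follows that
$\sxdeg(P_{V,S})\le d$.
\end{proof}


\section{Sign changes and extreme rays}\label{secprep}

For a finite sequence $b$ of real numbers, let $\var(b)$ be its number
of sign changes, zero entries being ignored.

\begin{lem}\label{segner}
Let $b=(b_0,\dots,b_p)\ne0$ and $\lambda_0,\dots,\lambda_p>0$. Define
$a=(a_0,\dots,a_{p+1})$ by $a_j=b_{j-1}-\lambda_jb_j$, where undefined
terms are read as zero. Then $\var(a)\ge\var(b)+1$.
\end{lem}

\begin{proof}
Let $v=\var(b)$. The nonzero entries of $b$ fall into $v+1$ maximal
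runs of constant sign. Let these start at the indices
$j_0<\cdots<j_v$, and let $b_l$ be the last nonzero entry. For
$j\in\{j_0,\dots,j_v\}$ we have $b_{j-1}b_j\le0$, and so $a_jb_j<0$.
Moreover $a_{l+1}=b_l$ has the sign of $b_{j_v}$. Hence the $v+2$
numbers $a_{j_0},\dots,a_{j_v},a_{l+1}$ alternate in sign.
\end{proof}

The next lemma is a variant of the count of zeros in
\cite[Sect.~3]{avsch} and \cite[Sect.~4]{sch:n}.

\begin{lem}\label{extreme}
Let $V$ be a finite-dimensional space of analytic functions on
$I=[0,\eps]$, with a basis whose elements have pairwise different
orders at~$0$. Let $f$ span an extreme ray of $P_{V,I}$, and suppose
that exactly $r+1$ coordinates of $f$ in this basis are nonzero. Then
$f$ has at least $r$ zeros in $(0,\eps]$, counted with multiplicity.
\end{lem}

\begin{proof}
Let $U$ be the span of the $r+1$ basis elements that occur in $f$. The
least of their orders is $\ord_0(f)$, so $\ord_0(g)\ge\ord_0(f)$ for
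all $g\in U$. Suppose that $f$ has fewer than $r$ zeros in $(0,\eps]$.
Vanishing at these zeros, to at least the same orders as $f$, imposes
at most $r-1$ linear conditions on $U$. So they are met by some
$g\in U$ with $g\notin\R f$. The quotient $g/f$ is analytic on $I$,
hence bounded. Thus $f\pm\delta g\in P_{V,I}$ for small $\delta>0$,
and $f$ does not span an extreme ray.
\end{proof}


\section{Functions with prescribed zeros}\label{seczeros}

Let $A=\R[w_1,\dots,w_s]$ be admissible, with generators as in
\ref{admissible}. For a tuple $\xi=(\xi_1,\dots,\xi_r)$ of real
numbers close to $0$, not necessarily distinct, put
$$q_{k,\xi}\>=\>\prod_{l=1}^r\bigl(w_k-w_k(\xi_l)\bigr)\>\in\>A
\qquad(k=1,\dots,s).$$
For $r=0$ this product is~$1$. The next proposition is the step that
depends on finite generation of $A$, and thus on the curve being
algebraic.

\begin{prop}\label{perturb}
Let $r\ge0$, and let $p_0,\dots,p_r\in A$ satisfy
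$p_j=t^j+O(t^{j+1})$. There is a finite set $H\subset A$, with
$h(0)>0$ for all $h\in H$, that has the following property. For every
$\xi\in\R^r$ sufficiently close to $0$ there are
$h_1,\dots,h_s\in\conv(H)$ with
$$\sum_{k=1}^sh_k\,q_{k,\xi}\>\in\>p_r+\spn(p_0,\dots,p_{r-1}).$$
\end{prop}

\begin{proof}
First let $\xi=0$, so that $q_{k,0}=w_k^r$. Put
$$h_2^0=\cdots=h_s^0=\frac1s,\qquad
h_1^0\>=\>t^{-r}\Bigl(p_r-\frac1s\sum_{k=2}^sw_k^r\Bigr).$$
Then $h_1^0\in A$ by \eqref{divide}. We have $\sum_kh_k^0w_k^r=p_r$,
and $h_k^0(0)=\frac1s$ for every~$k$.

Let $U=\spn(p_0,\dots,p_{r-1})$. From \eqref{divide} we get
$A=U+t^rA$. Let $A_D\subset A$ be the span of the monomials of degree
$\le D$ in $w_1,\dots,w_s$. Only finitely many monomials have all
their exponents less than $r$. Fix $D$ so large that these monomials
lie in $U+t^rA_D$, and that $A_D$ contains all $p_j$ and all $h_k^0$.
Consider the linear maps
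$$L_\xi\colon\ U\times(A_D)^s\to A_{D+r},\qquad
(u,h_1,\dots,h_s)\>\mapsto\>u+\sum_{k=1}^sh_k\,q_{k,\xi}.$$
They act between fixed spaces of finite dimension and depend
continuously on $\xi$. The map $L_0$ is surjective. Indeed, a monomial
of degree $\le D+r$ lies in $w_k^rA_D$ if the exponent of $w_k$ is at
least $r$, and the remaining monomials lie in $U+w_1^rA_D$ by the
choice of~$D$.

Let $E$ be a linear complement of $\ker(L_0)$. For $\xi$ near $0$ the
restriction $L_\xi|_E$ is bijective, and its inverse is continuous in
$\xi$. Put $z^0=(0,h_1^0,\dots,h_s^0)$ and
$$z(\xi)\>=\>z^0+(L_\xi|_E)^{-1}\bigl(p_r-L_\xi z^0\bigr).$$
Then $L_\xi z(\xi)=p_r$. Since $L_0z^0=p_r$, we have $z(\xi)\to z^0$
for $\xi\to0$.

For each $k$ choose a simplex in the open half-space
$\{h\in A_D\colon h(0)>0\}$ that is a neighborhood of $h_k^0$ in
$A_D$. Let $H$ be the set of vertices of these simplices. For $\xi$
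near $0$, the last $s$ components of $z(\xi)$ lie in $\conv(H)$ and
have the required property.
\end{proof}


\section{Proof of the main theorem}\label{secproof}

\begin{lab}\label{outline}
It remains to prove Theorem~\ref{localthm}. For orientation, suppose
first that $V$ is spanned by powers of $t$. An extremal $f$ with $r+1$
terms has $r$ positive zeros $\xi_1,\dots,\xi_r$, and its coefficients
have at most $r$ sign changes. Each division by a factor $t-\xi_l$
removes a sign change, by Lemma~\ref{segner}. So $f$ is a linear
combination of the polynomials $t^j\prod_l(t-\xi_l)$ in which all
nonzero coefficients have the same sign. In the general case we argue
in the same way, with Proposition~\ref{perturb} providing substitutes
for these polynomials.
\end{lab}

\begin{lab}\label{choices}
\emph{Choice of $\eps$ and $G$.}
Let $A$ and $V\ne\{0\}$ be as in Theorem~\ref{localthm}. By Gaussian
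elimination, $V$ has a basis whose elements have pairwise different
orders at $0$ and lowest Taylor coefficient~$1$. Let $m$ be the
largest of these orders. Filling the gaps with powers of $t$, we
extend this basis to a sequence
$$p_0,\dots,p_m\in A,\qquad p_j=t^j+O(t^{j+1}).$$
For all $i,j\ge0$ with $i+j\le m$, apply Proposition~\ref{perturb} to
the functions $t^{-j}p_j,\dots,t^{-j}p_{j+i}$, which lie in $A$ by
\eqref{divide}. Let $H$ be the union of the resulting finite sets. Let
$\eps>0$ be so small that $I=[0,\eps]$ lies in the domain of the
functions in $A$ and satisfies:
\begin{itemize}
\item[(I1)]
for each such pair $(i,j)$, the conclusion of
Proposition~\ref{perturb} holds for all $\xi\in I^i$;
\item[(I2)]
all $h\in H$ and all derivatives $w_k'$ are strictly positive on $I$.
\end{itemize}
Let $G$ consist of the functions
$$t^jh\quad\text{and}\quad t^jh\cdot\bigl(w_k(\eps)-w_k\bigr)\qquad
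(0\le j\le m,\ h\in H,\ 1\le k\le s).$$
They are non-negative on $I$ by (I2).

The cone $P_{V,I}$ is closed and contains no line. So it is enough to
find a representation \eqref{certificate} when $f$ spans an extreme
ray. Fix such an $f$, and let $r+1$ be the number of its nonzero
coordinates with respect to $p_0,\dots,p_m$. Then $r\le m$, and also
$r\le n$ since only the basis elements of $V$ can occur in $f$. By
Lemma~\ref{extreme} there is $\xi=(\xi_1,\dots,\xi_r)\in(0,\eps]^r$
such that $f/\pi_r$ is analytic on $I$, where we write
$$\pi_i\>=\>(t-\xi_1)\cdots(t-\xi_i)\qquad(0\le i\le r).$$
\end{lab}

\begin{lab}\label{bases}
\emph{Bases adapted to the zeros.}
Let $0\le i\le r$ and $0\le j\le m-i$. By (I1) there are
$h_{ijk}\in\conv(H)$ such that
\begin{equation}\label{pij}
p_{ij}\>:=\>t^j\sum_{k=1}^sh_{ijk}\,q_{k,(\xi_1,\dots,\xi_i)}
\>\in\>p_{i+j}+\spn(p_l\colon l<i+j).
\end{equation}
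For $i=0$ the span in Proposition~\ref{perturb} is zero, so we can
take $p_{0j}=p_j$. By (I2), each quotient
$(w_k-w_k(\xi_l))/(t-\xi_l)$ is analytic and strictly positive on $I$,
and so is each $h_{ijk}$. Therefore
\begin{equation}\label{unit}
p_{ij}\>=\>t^j\,\pi_i\,u_{ij},\qquad
u_{ij}\text{ analytic and strictly positive on }I.
\end{equation}
In particular $\ord_0(p_{ij})=j$. Consider the spaces
$$W_i\>=\>\bigl\{p\in\spn(p_0,\dots,p_m)\colon p/\pi_i
\text{ is analytic on }I\bigr\}\qquad(0\le i\le r),$$
all of which contain $f$. They decrease strictly, because
\eqref{unit} shows that $p_{i0}$ lies in $W_i$ but not in $W_{i+1}$
for $i<r$. Hence $\dim(W_i)\le m+1-i$. The elements
$p_{i0},\dots,p_{i,m-i}$ of $W_i$ have pairwise different orders at
$0$, so they form a basis of~$W_i$.
\end{lab}

\begin{lem}\label{recursion}
For $0\le i<r$ and $0\le j<m-i$ there is a real number
$\lambda_{ij}>0$ with
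$$p_{i+1,j}\>=\>p_{i,j+1}-\lambda_{ij}\,p_{ij}.$$
\end{lem}

\begin{proof}
Since $p_{i+1,j}\in W_i$, we can write $p_{i+1,j}=\sum_lc_lp_{il}$
with $c_l\in\R$. Comparing orders at $0$ gives $c_l=0$ for $l<j$.
Comparing the last nonzero coordinates with respect to
$p_0,\dots,p_m$, and using \eqref{pij}, gives $c_l=0$ for $l>j+1$ and
$c_{j+1}=1$. So the identity holds with $\lambda_{ij}=-c_j$. Divide it
by $t^j\pi_i$ and evaluate at $\xi_{i+1}$. By \eqref{unit} the result
is
$$0\>=\>\xi_{i+1}\,u_{i,j+1}(\xi_{i+1})
-\lambda_{ij}\,u_{ij}(\xi_{i+1}),$$
which shows $\lambda_{ij}>0$.
\end{proof}

\begin{lab}\label{conclusion}
\emph{Counting sign changes.}
For $0\le i\le r$ write $f=\sum_ja^{(i)}_jp_{ij}$ with real
coefficients. Lemma~\ref{recursion} gives
$$a^{(i)}_j\>=\>a^{(i+1)}_{j-1}-\lambda_{ij}\,a^{(i+1)}_j
\qquad(i<r),$$
with undefined terms read as zero. So
$\var(a^{(i)})\ge\var(a^{(i+1)})+1$ by Lemma~\ref{segner}. The
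sequence $a^{(0)}$ has $r+1$ nonzero entries, whence
$\var(a^{(0)})\le r$. It follows that $\var(a^{(r)})=0$. Thus
$a^{(r)}_j=e\,b_j$ with a sign $e=\pm1$ and with numbers $b_j\ge0$,
not all zero. By \eqref{unit} and \eqref{pij},
\begin{equation}\label{final}
f\>=\>e\,\pi_r\sum_{j=0}^{m-r}b_j\,t^ju_{rj}
\>=\>\sum_{j=0}^{m-r}\sum_{k=1}^sb_j\,t^jh_{rjk}\cdot e\,q_{k,\xi}.
\end{equation}
As $f\ge0$ on $I$, the first equality shows $e\,\pi_r\ge0$ on $I$.
Hence each point of the open interval $(0,\eps)$ occurs an even number
of times in the tuple $\xi$. The multiplicity of $\eps$ then has the
parity of $r$, and $e=(-1)^r$. Consequently
$$e\,q_{k,\xi}\>=\>\begin{cases}
\rho_k(w_k)^2&\text{if $r$ is even},\\[2pt]
\bigl(w_k(\eps)-w_k\bigr)\,\rho_k(w_k)^2&\text{if $r$ is odd},
\end{cases}$$
where $\rho_k$ is a real polynomial of degree
$\lfloor\frac r2\rfloor\le\lfloor\frac n2\rfloor$. Insert this into
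\eqref{final}, and write each $h_{rjk}$ as a convex combination of
elements of $H$. The result is a representation \eqref{certificate}.
This proves Theorem~\ref{localthm}, and with it
Theorems~\ref{dualthm} and~\ref{mainthm}.
\qed
\end{lab}

\begin{rem}\label{hankel}
For a short arc the resulting LMIs are easy to write down. Let
$\gamma=(\gamma_1,\dots,\gamma_n)$ have components in an admissible
algebra, let $V=\spn(1,\gamma_1,\dots,\gamma_n)$, and choose $I$ and
$G$ as in \ref{choices}. Let $F$ be the span of $V$ and of the
functions $gw_k^l$ with $g\in G$, $1\le k\le s$ and $0\le l\le n$.
Then $\conv\gamma(I)$ is the set of points
$(\ell(\gamma_1),\dots,\ell(\gamma_n))$, where $\ell$ ranges over the
linear forms on $F$ that satisfy $\ell(1)=1$ and
$$\Bigl(\ell\bigl(g\,w_k^{i+j}\bigr)\Bigr)
_{0\le i,j\le\lfloor n/2\rfloor}\ \succeq\ 0\qquad
(g\in G,\ 1\le k\le s).$$
Indeed, this set is convex, and point evaluations show that it
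contains $\gamma(I)$. Conversely, every such $\ell$ is non-negative on
$P_{V,I}$ by \eqref{certificate}. So no point of the set can be
strictly separated from the compact convex set $\conv\gamma(I)$.
\end{rem}


\end{document}
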